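\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Arbitrary conformal dimension for expanding maps of the sphere and for Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremint}{Theorem}
\newtheorem{corollaryint}{Corollary}
\newtheorem*{definitionint}{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\U{{\mathcal U}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\cdim}{confdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{var}

\begin{document}
\maketitle

\begin{abstract}
We answer questions of Ha\"\i ssinsky and Pilgrim by giving continuous families of obstructed coarse expanding conformal maps of the sphere along which the Ahlfors regular conformal dimension is continuous and strictly increasing. Every value larger than $2$ is reached. The same construction shows that every number in $[1,2]$ is the Ahlfors regular conformal dimension of the Julia set of a rational map.
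\end{abstract}

\section{Introduction.}

Let $f:S^2\to S^2$ be an orientation preserving branched covering of degree at least $2$, and let $P_f$ be the closure of the union of the forward orbits of its critical values. This paper is about the conformal dimension of the sphere for the geometry that $f$ defines when it is expanding. The setting is that of Ha\"\i ssinsky and Pilgrim \cite{HP1}.

\begin{definitionint}
Given a finite cover $\U_0$ of $S^2$ by connected open sets, let $\U_k$ be the set of components of the $f^{-k}(V)$, $V\in\U_0$. The map $f$ is (topologically) coarse expanding conformal, or cxc, if for some $\U_0$
\begin{itemize}
\item the mesh of $\U_k$ tends to $0$,
\item the degree of $f^k$ on the elements of $\U_k$ is bounded independently of $k$, and
\item every non empty open set is mapped onto $S^2$ by some iterate.
\end{itemize}
\end{definitionint}

\begin{definitionint}[Conformal dimension]
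The (Ahlfors regular) conformal dimension of a metric space is the infimum of the $Q$ such that the space is quasisymmetric to an Ahlfors $Q$-regular one. A cxc map $f$ determines a quasisymmetry class of metrics on $S^2$, its gauge, and $\cdim(f)$ denotes their conformal dimension.
\end{definitionint}

\begin{definitionint}[Obstructions]
Let $\Gamma$ be a multicurve in $S^2\setminus P_f$. Its weighted graph has $\Gamma$ as set of vertices, and one edge from $\gamma$ to $\gamma'$ for each component of $f^{-1}(\gamma)$ homotopic to $\gamma'$, labelled by the degree of $f$ on this component. Let $f_{\Gamma,p}$ be the matrix of this graph when an edge labelled $d$ counts for $d^{1-p}$. Denote by $Q(\Gamma)$ the value of $p$ for which its spectral radius is $1$ (or $0$ if the graph has no cycle), and by $Q(f)$ the supremum of the $Q(\Gamma)$. The multicurve is an obstruction if $Q(\Gamma)\geq2$. The map is obstructed if it has an obstruction and is not conjugate to an integral Latt\`es map.
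\end{definitionint}

These notions are related by the following result.

\begin{known}[\cite{HP2}]\label{HPlower}
Every cxc map of the sphere satisfies $\cdim(f)\geq Q(f)$.
\end{known}

For obstructed postcritically finite maps, equality was conjectured by Bonk, Geyer and Pilgrim \cite[Conjecture 6.4]{Bo}. Such maps form countably many conjugacy classes, so they account for countably many dimensions, as hyperbolic groups do. In \cite{HP3}, Ha\"\i ssinsky and Pilgrim showed that obstructed cxc maps can also come in continuous families. They then asked the two questions below, the second one (Question 5.2 there) being proposed as a first step.

\begin{question}\label{quest}
\begin{enumerate}
\item[(a)] How can the conformal dimension vary in a continuous family of cxc maps of the sphere?
\item[(b)] Is there a continuous family $(f_t)_{0\le t\le1}$ of obstructed cxc maps such that $f_0$ and $f_1$ are not conjugate and the weighted graphs of their obstructions form different sets?
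\end{enumerate}
\end{question}

To our knowledge, no family with non constant dimension was known, and only countably many dimensions were known to occur. We prove that the dimension does vary, and that it can pass through any value.

\begin{theoremint}\label{main}
For every $Q>2$ there exists a continuous family $(f_t)_{0<t<1}$ of obstructed cxc maps of the sphere such that $t\mapsto\cdim(f_t)$ is continuous, strictly increasing, and takes the value $Q$.
\end{theoremint}

The dimension of $f_t$ is computed exactly, as the zero of a pressure function (Theorem \ref{formula}). A sphere has conformal dimension at least $2$, with equality for rational Latt\`es maps, so we get the following.

\begin{corollaryint}
The set of conformal dimensions of cxc maps of the sphere is $[2,\infty)$.
\end{corollaryint}

\begin{corollaryint}\label{warm}
The answer to Question \ref{quest}(b) is yes.
\end{corollaryint}

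The inequality of Theorem \ref{HPlower} is strict for the quotients of expanding torus endomorphisms whose eigenvalues are irrational and have distinct moduli. A variant of our family shows that, outside of the postcritically finite world, these are not the only maps whose dimension is invisible to multicurves.

\begin{theoremint}\label{unobs}
For a dense set of values $Q>2$ there exists a cxc map $f$ of the sphere with $P_f$ infinite, which has no obstruction and satisfies $\cdim(f)=Q$.
\end{theoremint}

The other basic examples of cxc systems are the semihyperbolic rational maps (no parabolic cycle, no recurrent critical point in the Julia set) acting on their Julia sets. For hyperbolic maps, the conformal dimension has been computed for Cantor sets of circles \cite{HP4} and estimated for connected Julia sets \cite{PTh}, and the case where it equals $1$ is characterized in \cite{Pa}. It is constant on hyperbolic components, so these maps again give countably many values.

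\begin{theoremint}\label{julia}
For every $Q\in[1,2]$ there exists a semihyperbolic rational map whose Julia set has conformal dimension $Q$.
\end{theoremint}

The Julia sets that we obtain for $1<Q<2$ are disconnected. We do not decide whether connected ones can be used, nor whether the dimension is continuous in every continuous family of cxc maps.

Our use of stretching along a weighted tree follows the work of Arfeux and Cui on rescaling limits \cite{AC}. They describe a map by a Shishikura tree \cite{Sh} carrying a degree function, and use the self-grafting of Cui and Peng \cite{CP}, which attaches to the tree copies of one of its branches, mapped with degree one. Then they stretch the annuli corresponding to the edges, so that the tree dynamics appears in the limit. Our grafting resembles this self-grafting, but our construction differs from theirs in two ways. First, the point where the branch is cut is a real parameter, so in general no finite multicurve describes the tree. Second, we do not study the limit for itself. Stretching leaves the conformal dimension unchanged and makes the grafted branches exponentially small, and this is what allows us to read the dimension on the tree.

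Some other ingredients are borrowed. On the sphere, our grafting is a variant of the blowing up of an arc \cite{PTa,BHI}. The lower bound for the dimension adapts the length-area argument behind Theorem \ref{HPlower}. The upper bound rests on a criterion of Carrasco Piaggio \cite{Ca}, found independently by Keith and Kleiner.

\bigskip
\noindent{\textbf{Outline.}}

Section \ref{sectree} introduces the tree maps and their critical exponent. In Section \ref{secgraft} we realize them by cxc maps. In Section \ref{secdim} we prove that the conformal dimension is the critical exponent. The results above are deduced in Section \ref{secend}. An appendix contains the proofs of two general lemmas.

\section{Construction of a weighted tree map}\label{sectree}

The only part of the tree that we need to follow is an interval. In this section we define the dynamics and the degree function on it.

\subsection{Three settings}

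Let $C_0\geq1$ be the absolute constant defined in Section \ref{models}. We fix an even integer $m$ and an odd integer $n$, both at least $400\,C_0^4$, and we set
$$Q_-:=1+\frac{\log n}{\log 2m},\qquad Q_+:=1+\frac{\log n}{\log m}.$$
For $k$ odd, let $\zeta_k:[0,1]\to[0,1]$ be the continuous map that fixes $0$ and $1$ and has $k$ full affine laps, of slopes $\pm k$. We consider an interval $I$ and a map $T$ in one of the following settings.
\begin{itemize}
\item[(P)] $n\geq4m$, $I=[0,1]$ and $T=\zeta_n$.
\item[(D)] $n\geq4m$, $I=[-1,1]$, $T=\zeta_n$ on $[0,1]$ and $T(y)=-\zeta_{m+1}(-y)$ on $[-1,0]$.
\item[(A)] $n<m$, $I=[0,1]$, and $T$ is defined only on $n$ disjoint closed intervals of length $1/(2m)$ in $(0,1)$, still called laps. It maps each of them affinely onto $[0,1]$, with slopes of alternating signs, the first one being positive.
\end{itemize}
The letters stand for pillow, doubled pillow and annulus. In the three settings $T$ has $n$ inverse branches $\tau_1,\dots,\tau_n:[0,1]\to[0,1]$, whose images have disjoint interiors and on which $|T'|\geq2m$. A \textbf{turning point} is a common end of two laps at which $T$ has a local extremum. It is mapped to a fixed point which is not a turning point, so an orbit meets the turning points at most once.

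For $t\in[0,1]$, the \textbf{degree function} is
$$\delta_t(y):=m\ \text{ if } y\leq t,\qquad \delta_t(y):=2m\ \text{ if } y>t.$$

\subsection{The critical exponent}

Given a positive function $w$ of bounded variation on $[0,1]$, define
$$\M_wu:=\sum_{i=1}^n(wu)\circ\tau_i .$$
Thus $\M_w^k1(s)$ is the sum of the products $w(y)w(Ty)\cdots w(T^{k-1}y)$ over the $n^k$ points $y=\tau_{i_1}\circ\dots\circ\tau_{i_k}(s)$. The next lemma is a simple case of the Lasota--Yorke argument \cite{LY}.

\begin{lemma}\label{cone}
If $\sup w+2\var w\leq n\inf w$, then there exists a real number $\Pi(w)$ such that for all $k\geq1$ and $s\in[0,1]$,
$$\tfrac12e^{k\Pi(w)}\leq \M_w^k1(s)\leq2e^{k\Pi(w)}.$$
\end{lemma}

\begin{proof}
Suppose that $u>0$ and $\var u\leq\inf u$, so that $\sup u\leq2\inf u$. Then
$$\var\M_wu\leq\var(wu)\leq(\sup w+2\var w)\inf u\leq n\inf w\inf u\leq\inf\M_wu.$$
By induction $\sup\M_w^k1\leq2\inf\M^k_w1$. The suprema are submultiplicative in $k$ and the infima are supermultiplicative. Hence they have a common exponential growth rate $\Pi(w)$, and $e^{k\Pi(w)}$ lies between them.
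\end{proof}

For $1\leq p\leq Q_++1$ we use two weights. The first is $w_{t,p}:=\delta_t^{1-p}$. The second, $w^*_{t,p}$, is equal to the first except at the point $t$, where it takes the value $2C_0^pm^{1-p}$. Both satisfy the hypothesis of Lemma \ref{cone}, since
$$\frac{\sup w+2\var w}{\inf w}\leq10\,C_0(2C_0)^{p-1}\leq20\,C_0^2\,n^{\log(2C_0)/\log m}\leq20\,C_0^2\sqrt n\leq n.$$
The two corresponding functions $\M_w^k1$ agree outside of a finite set. Hence the two weights have the same $\Pi$, which we call the \textbf{pressure} and denote by $\Pi(t,p)$.

\begin{proposition}\label{exponent}
The function $p\mapsto\Pi(t,p)$ is strictly decreasing and has a zero $q(t)\in[Q_-,Q_+]$. The function $q$ is continuous on $[0,1]$, with $q(0)=Q_-$ and $q(1)=Q_+$. In the settings {\rm(P)} and {\rm(D)} it is strictly increasing.
\end{proposition}

\begin{proof}
Write $\M_t$ for $\M_{w_{t,p}}$. By dominated convergence, $\int_0^1\M_t^k1$ is continuous in $(t,p)$. By Lemma \ref{cone}, $\frac1k\log\int_0^1\M_t^k1$ converges uniformly to $\Pi$, so $\Pi$ is continuous. As $m\leq\delta_t\leq2m$, we have $\Pi(t,p')\leq\Pi(t,p)-(p'-p)\log m$ for $p'>p$, and
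$$\log n+(1-p)\log2m\leq\Pi(t,p)\leq\log n+(1-p)\log m,$$
with equality on the left for $t=0$ and on the right for $t=1$. This gives everything but the last assertion.

Take $t<t'$ and $p>1$. In (P) and (D), some composition of $r$ branches $\tau_i$ has its image in $(t,t')$, where $w_{t',p}>w_{t,p}$. As $w_{t',p}\geq w_{t,p}$ everywhere, there exists $c>0$ such that $\M_{t'}^ru\geq(1+c)\M^r_tu$ for every $u>0$ with $\sup u\leq2\inf u$. Applying this to the functions $u=\M_t^{jr}1$, we get $\M_{t'}^{jr}1\geq(1+c)^j\M_t^{jr}1$ by induction on $j$. Hence $\Pi(t',p)>\Pi(t,p)$.
\end{proof}

\begin{remark}\label{choice}
Let $Q>1$, $Q\neq2$. For $m$ even and large there exists an odd $n$ with $m^{Q-1}<n<(2m)^{Q-1}$, that is, with $Q_-<Q<Q_+$. For $m$ large, this pair is allowed in {\rm(P)} and {\rm(D)} if $Q>2$, and in {\rm(A)} if $Q<2$. Then $q(t)=Q$ for some $t\in(0,1)$.
\end{remark}

\section{Grafting}\label{secgraft}

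\subsection{Two local models}\label{models}

Let $\TT:=\R/2\Z$. Take two copies of the Euclidean cylinder $\TT\times\R$, with coordinates $(x,Y)$, slit them along the same set and glue them crosswise. We obtain a flat surface $\Sigma$ and a branched double cover $\pi:\Sigma\to\TT\times\R$ that preserves the lengths of paths. We are going to embed $\Sigma$ in $\TT\times\R$, as the complement of a finite set, by an orientation preserving and locally bi-Lipschitz map $\iota$. We say that the lower end $\{Y\leq-1\}$ of one of the copies is \textbf{grafted} at a point $a$ if, on this end and in complex notation,
$$\iota(x,Y)=a+\tfrac1{10}e^{Y-i\pi x}.$$

\smallskip\noindent\textbf{The break.} The slit is $\{1\}\times[0,\infty)$. Then $\Sigma$ has one cone point, two lower ends, and one upper end of circumference $4$. We require that
\begin{itemize}
\item $\iota$ is the identity on the line $x=0$ and on the lower end of the first copy,
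\item $\iota(x,Y)=(x/2,Y)$ on the upper end $(\R/4\Z)\times[1,\infty)$, and
\item the lower end of the second copy is grafted at $(1,0)$.
\end{itemize}

\noindent\textbf{The fold.} The slit is $[0,1]\times\{0\}$. Then $\Sigma$ has two cone points and four ends. We require that
\begin{itemize}
\item on $\{Y\geq1\}\cup(\{0\}\times[0,\infty))$, the map $\iota$ is the identity in the first copy and is $(x,Y)\mapsto(-x,-Y)$ in the second one, and
\item the two lower ends are grafted at $(\pm1/2,0)$.
\end{itemize}

Such maps exist. Indeed, after removing the ends and cutting along the prescribed line, what remains of the source and of the target is a polygon with one hole (for the break) or two holes (for the fold). The prescribed boundary values respect the orientations, so they have a bi-Lipschitz extension.

We fix these two maps once and for all. The map $\pi\circ\iota^{-1}$ of the break is the identity for $Y\leq-1$, doubles the angle for $Y\geq1$, and has the single critical value $(1,0)$. The one of the fold sends both halves of the cylinder over its upper half, and has the critical values $(0,0)$ and $(1,0)$.

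We will use these models on finite cylinders. To \textbf{zip} a boundary circle is to identify $x$ with $-x$ on it. Suppose that a grafted end is cut at $Y=-D$, with $D\geq3$. Then the image of $\iota$ misses an open round disc. If moreover the new boundary circle is zipped, the piece $\{-D\leq Y\leq1-D\}$ is a disc whose isometry type does not depend on $D$. In this case we redefine $\iota$ on this piece so that it fills the round disc of radius $e^{1-D}/10$ about $a$, using a fixed bi-Lipschitz homeomorphism onto the unit disc with boundary values $e^{-i\pi x}$, followed by a homothety.

There is an absolute constant $C_0\geq1$ such that, in all cases, the local Lipschitz constant of $\iota$ is at most $C_0$, and at most $C_0e^{-|Y|}$ on the grafted ends.

\subsection{The maps}

Let $X:=\TT\times I$, with coordinates $(x,y)$. We call $y$ the height. In (P) and (D) we zip both boundary circles, so that $X$ is a sphere with four corners. In (A) we keep the closed annulus. Set
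$$E_0:=\{0\}\times I,\qquad E_1:=\{1\}\times I,\qquad E:=E_0\cup E_1.$$
Take $t\in(0,1)$ and $H$ such that $H\min(t,1-t)\geq3$. We equip $X$ with the length metric $dx^2+H^2dy^2$, and we define
$$F=F_{t,H}:=g\circ L,$$
where $L$ and $g$ are the following maps.

Over each lap of $T$, let $L(x,y):=(\pm mx,T(y))$, where the sign is the one of the slope. In (P) this is a well defined branched covering, the quotient of a diagonal torus endomorphism. In (D) the formulas do not match at the turning points $y_0$ with $T(y_0)=0$, and we correct them on the component of $\{|T(y)|\leq1/H\}$ containing $y_0$. If $y_0>0$, we define $L$ there as the map $\pi\circ\iota^{-1}$ of the fold, evaluated at $(mx,nH(y-y_0))$ and read in the target coordinate $Y=Hy$. If $y_0<0$, we do the same with $m+1$ in place of $n$, after conjugating by $(x,y)\mapsto(-x,-y)$. Thus copies of each half of $X$ are grafted along the folds of the other half.

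The map $g$ is the map $\pi\circ\iota^{-1}$ of the break, in the coordinate $Y=H(y-t)$. It grafts near the point
$$v:=(1,t)$$
a copy of the part of $X$ below the height $t$. In (P) and (D) it is a branched covering of the sphere of degree $2$, with critical values $v$ and the corner $(1,1)$. In (A) it is defined on $X$ minus an open disc, and $v$ is its only critical value.

We obtain a branched covering $F:U\to X$ which depends continuously on $(t,H)$. In (P) and (D) we have $U=X$. In (A), $U$ is a compact surface with $n$ components contained in the interior of $X$. The \textbf{repellor} is $Z:=\bigcap_kF^{-k}(X)$. Let $\Omega$ be the finite set of points of $E$ of integer height in (P) and (D), and let $\Omega:=\emptyset$ in (A).

\begin{remark}\label{props}
The following properties can be read on the construction.
\begin{enumerate}
\item[(i)] As $m$ is even, $F(0,y)=F(1,y)=(0,T(y))$. In particular $F^{-1}(v)$ is disjoint from $E$.
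\item[(ii)] The critical values of $F$ are in $\Omega\cup\{v\}$. The set $\Omega$ is forward invariant and contains no critical point.
\item[(iii)] Suppose that $T(y)$ is interior to $I$ and at distance more than $1/H$ from $t$ and from $0$. Then $F$ maps the horizontal circle of height $y$ onto the one of height $T(y)$, with degree $\delta_t(T(y))$.
\end{enumerate}
\end{remark}

\subsection{Expansion}

The definition of a cxc system extends to a branched covering $F:U\to X$ as above: the cover $\U_0$ is then a cover of the repellor $Z$, the last axiom is required for open subsets of $Z$, and the gauge is a class of metrics on $Z$ (see \cite[Chapter 2]{HP1}). We say that $F$ is \textbf{shrinking} if there exist $C>0$ and $\lambda<1$ such that, for every small enough connected set $V\subset X$, the components of $F^{-k}(V)$ have diameter at most $C\lambda^k$.

\begin{proposition}\label{cxc}
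The map $F_{t,H}$ is shrinking and cxc.
\end{proposition}

\begin{proof}
Lifting a path by $F$ multiplies its length by at most $\lambda:=C_0^2/m<1$. Given $z,z'\in Z$, a shortest path from $F^k(z)$ to $z'$ thus lifts to a path of length $O(\lambda^k)$ from $z$ to a point of $F^{-k}(z')\subset Z$. This proves the last axiom.

Let $V$ be a small ball of radius $r$, and let $W$ be a component of $F^{-k}(V)$ on which $F^k$ has degree $e$. Each point of $W$ is within $\lambda^kr$ of one of the at most $e$ preimages of the center in $W$, so $\diam W\leq2e\lambda^kr$. It remains to bound $e$.

Let $d:=\deg F$. Choose $r$ such that a set of diameter at most $2d^3r$ contains at most one critical value, cannot meet both $\Omega$ and the critical set, and cannot meet both $E$ and $F^{-1}(v)$. Let $W_0=V$ and let $W_{j+1}$ be a component of $F^{-1}(W_j)$. We prove by induction that $W_k$ is simply connected and has degree at most $d^2$ over $V$. If this holds up to $k$, then $W_k$ contains at most one critical value, so $W_{k+1}$ is simply connected. Its degree is at most $d^3$, so $W_0,\dots,W_{k+1}$ all have diameter at most $2d^3r$. If some $W_j$ contains a critical point over $\Omega$, then $W_{j-1},\dots,W_0$ meet $\Omega$ and contain no critical point. If it contains a critical point over $v$, then they meet $E$ and contain no point over $v$. So at most two of the maps $W_{j+1}\to W_j$ are ramified. The other ones are homeomorphisms, and the degree is at most $d^2$.
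\end{proof}

\section{From the tree to the conformal dimension}\label{secdim}

The goal of this section is the following statement.

\begin{theorem}\label{formula}
In the three settings, $\cdim(F_{t,H})=q(t)$.
\end{theorem}

\subsection{Notation for gauges}\label{gauges}

Consider a cxc system $f$ with repellor $Z$. We recall from \cite[Chapters 2 and 3]{HP1} that any finite cover of $Z$ by small enough discs centered on $Z$ can be taken for $\U_0$, and that the gauge is invariant under topological conjugacy. Moreover the gauge contains an Ahlfors regular metric, called visual, for which there are $\Lambda>1$ and $C\geq1$ such that for all $k$:
\begin{itemize}
\item for $W\in\U_k$, the set $W\cap Z$ has diameter at most $C\Lambda^{-k}$ and contains a ball of radius $\Lambda^{-k}/C$, and
\item every ball of radius $\Lambda^{-k}/C$ is contained in an element of $\U_k$.
\end{itemize}
By quasisymmetry, for any metric in the gauge each $W\cap Z$ contains a ball of radius comparable to its diameter.

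We will use one criterion in each direction.

\begin{lemma}\label{lower}
Let $\gamma\subset Z$ be a Jordan curve containing no critical value of an iterate of $f$. For each $k$, let $\Gamma_k$ be a set of components of $f^{-k}(\gamma)$, and suppose that the diameters of all these curves are bounded away from $0$. If the gauge contains an Ahlfors $Q$-regular metric, then
$$\sup_k\sum_{\gamma'\in\Gamma_k}\deg(f^k|_{\gamma'})^{1-Q}<\infty.$$
\end{lemma}

\begin{proof}
We work with the $Q$-regular metric. We have $Q\geq1$ because $Z$ contains a curve. Cut $\gamma$ into arcs $\alpha_1,\dots,\alpha_r$ with $\alpha_j\subset V_j\in\U_0$. For a given $j$, the components $W$ of $f^{-k}(V_j)$ are disjoint, and the measure of $W\cap Z$ is comparable to $\diam(W\cap Z)^Q$. Each of them contains a bounded number of lifts of $\alpha_j$. So the sum of the $(\diam\alpha)^Q$, over all lifts $\alpha$ by $f^k$ of the $r$ arcs, is bounded independently of $k$.

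A curve $\gamma'\in\Gamma_k$ of degree $e$ is made of $re$ such lifts, whose diameters add up to at least a constant $c>0$. By H\"older's inequality they contribute at least $c^Q(re)^{1-Q}$ to the sum.
\end{proof}

\begin{lemma}\label{upper}
Let $p\geq1$. Suppose that $\sum_{W\in\U_k}(\diam W)^p\to0$ for some metric inducing the topology of the ambient surface. Then $\cdim(f)\leq p$.
\end{lemma}

This lemma is deduced from Carrasco Piaggio's criterion in Appendix \ref{app}. Note that the metric is not required to be in the gauge.

\subsection{Stretching}

We need the following form of the usual pull-back argument, also proved in Appendix \ref{app}.

\begin{lemma}\label{pullback}
Let $f:U\to X$ and $f':U'\to X'$ be shrinking branched coverings between compact surfaces, with $U\subset X$ and $U'\subset X'$. Let $E\subset X$ be a closed set containing the critical values of $f$ and such that $f(E\cap U)\subset E$. Let $\phi_0,\phi_1:X\to X'$ be homeomorphisms isotopic rel $E\cup\partial X$, with $\phi_1(U)=U'$ and $f'\circ\phi_1=\phi_0\circ f$. Then there exist homeomorphisms $\phi_k:X\to X'$, equal to $\phi_0$ on $E$, with $f'\circ\phi_{k+1}=\phi_k\circ f$. They converge uniformly to a homeomorphism conjugating $f$ to $f'$.
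\end{lemma}

\begin{proposition}\label{stretch}
The maps $F_{t,H}$ and $F_{t,H'}$ are topologically conjugate. Moreover, for every $k$ there exists a homeomorphism $\phi_k$ of $X$, equal to the identity on $E$, such that $F_{t,H}^k\circ\phi_k=F_{t,H'}^k$, and $\phi_1$ is isotopic to the identity rel $E$.
\end{proposition}

\begin{proof}
When $s$ goes from $H$ to $H'$, the maps $F_{t,s}$ form a continuous family of coverings over $X\setminus(\Omega\cup\{v\})$. By homotopy lifting, $F_{t,s}=F_{t,H}\circ\psi_s$ for a continuous family of homeomorphisms $\psi_s$ between the domains, with $\psi_H={\rm id}$. The restriction of $F_{t,s}$ to $E$ does not depend on $s$, so $\psi_s$ is the identity on $E$ by uniqueness of lifts. In (A) the same holds on the circles over the ends of the laps, and we extend $\psi_s$ to $X$ by the identity outside of the laps and by coning over the removed discs. Now apply Lemma \ref{pullback} with $\phi_0={\rm id}$ and $\phi_1=\psi_{H'}$.
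\end{proof}

In particular $\cdim(F_{t,H})$ does not depend on $H$. For the rest of this section $t$ is fixed and we take $H$ as large as we need.

\subsection{Proof of Theorem \ref{formula}}

\subsubsection{The lower bound}

The map $T$ has at least $n-2$ fixed points in $(0,1)$, and at most one of them is in the forward orbit of $t$. Let $s$ be another one, and let $\gamma$ be the horizontal circle of height $s$. Fix $H$ so large that $F=F_{t,H}$ maps $\gamma$ onto itself. Then $\gamma\subset Z$, and by Remark \ref{props} it contains no critical value of an iterate.

Fix $k$. The $n^k$ points $y\in[0,1]$ such that $T^k(y)=s$ have orbits that avoid $0$, $1$ and $t$. By Remark \ref{props}(iii), for $H'$ large enough the horizontal circles at these heights are components of $F_{t,H'}^{-k}(\gamma)$, of degrees
$$\delta_t(Ty)\,\delta_t(T^2y)\cdots\delta_t(T^ky).$$
Their images by the homeomorphism $\phi_k$ of Proposition \ref{stretch} form a set $\Gamma_k$ of components of $F^{-k}(\gamma)$ with the same degrees. Each of these curves meets both $E_0$ and $E_1$, so their diameters are bounded below independently of $k$.

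Suppose that the gauge contains an Ahlfors $Q$-regular metric with $1\leq Q<q(t)$. Up to a bounded factor, the sum in Lemma \ref{lower} is $\M^k_{w_{t,Q}}1(s)$. It is at least $\frac12e^{k\Pi(t,Q)}$, which tends to infinity. This contradiction proves that $\cdim(F)\geq q(t)$.

\subsubsection{Contraction after stretching}

Fix $p$ with $q(t)<p\leq Q_++1$. If $F(z')$ is not a critical value, denote by $\ell(z')\leq1$ the local Lipschitz constant at $F(z')$ of the branch of $F^{-1}$ that sends $F(z')$ to $z'$. For $z$ not a critical value of $F^k$, set
$$S_k(z):=\sum_{z'\in F^{-k}(z)}\big(\ell(z')\ell(Fz')\cdots\ell(F^{k-1}z')\big)^p .$$

\begin{lemma}\label{contraction}
There exist $N$ and $H$ such that $S_N\leq1/2$ everywhere it is defined.
\end{lemma}

\begin{proof}
Write $w^*$ for $w^*_{t,p}$, extended in (D) by $m^{1-p}$ on $[-1,0)$. Take $H_j\to\infty$ and points $z_j$ whose heights converge to some $s\in I$. The degree of $F$ does not depend on $H$. After passing to a subsequence, we can therefore label the preimages $z_j'$ of $z_j$ by $F_{t,H_j}$ so that their heights and the numbers $\ell(z_j')$ converge. We claim that:
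\begin{itemize}
\item either $\ell(z'_j)\to0$, or the height of $z_j'$ converges to a point $y\in T^{-1}(s)$;
\item if $y\in T^{-1}(s)$ is not a turning point, the sum of the limits of $\ell(z_j')^p$ over the preimages whose height converges to $y$ is at most $w^*(s)$.
\end{itemize}

Consider first the two preimages by $g$. If $s>t$, they have the same height as $z_j$ and the inverse branches have derivative ${\rm diag}(1/2,1)$. If $s<t$, one inverse branch is the identity. The other one factors through the grafted end at a depth tending to infinity, so its Lipschitz constant tends to $0$. If $s=t$, the two heights converge to $t$ and the two Lipschitz constants are at most $C_0$.

Consider now the preimages by $L$ of a sequence of points whose heights converge to $s$. Those that do not come from a grafted end have heights converging to points of $T^{-1}(s)$. For those that do, which only happens in (D), the same is true if $s=0$, and the Lipschitz constant tends to $0$ if $s\neq0$. Apart from these negligible ones, a point $y\in T^{-1}(s)$ that is not a turning point receives $m$ preimages, and the inverse branches have derivative $\pm{\rm diag}(1/m,1/|T'|)$.

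We have $|T'|\geq m$ everywhere, and $|T'|\geq2m$ over the heights $s>t$. So the sum attached to $y$ is $2m(2m)^{-p}$ if $s>t$, is $m\cdot m^{-p}$ if $s<t$, and is at most $2m(C_0/m)^p$ if $s=t$. This proves the claim.

If $y$ is a turning point, the corresponding sum is at most $\deg F\leq Kw^*(s)$ for a constant $K\geq1$. An orbit of $T$ meets the turning points at most once. Hence, applying the claim $N$ times,
$$\limsup_{j\to\infty}S_N(z_j)\leq K\sum_{y\in T^{-N}(s)}w^*(Ty)\cdots w^*(T^Ny).$$
By Lemma \ref{cone}, the terms with $y\geq0$ add up to $O(e^{N\Pi(t,p)})$, and $\Pi(t,p)<0$. In (D) there are also terms with $y<0$. They add up to at most $((m+1)m^{1-p})^N$, and $(m+1)m^{1-p}<1$ because
$$p-1>\frac{\log4m}{\log2m}>\frac{\log(m+1)}{\log m}.$$
We can thus choose $N$ such that the right hand side is less than $1/2$ for all $s\in I$. As the sequences $H_j$ and $z_j$ were arbitrary, the lemma holds for this $N$ and all $H$ large enough.
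\end{proof}

\subsubsection{The upper bound}

Fix $H$ as in Lemma \ref{contraction}. The numbers $\sup S_k$ are submultiplicative, so they tend to $0$. The critical values of the iterates form a countable set, so we can take for $\U_0$ a cover by small Jordan discs with rectifiable boundaries avoiding this set.

Let $V\in\U_0$ and let $\beta:[0,b]\to\partial V$ be a parametrization by arc length. The length of a lift $\beta'$ of $\beta$ by $F^k$ is at most the integral of the product of the $k$ Lipschitz constants along it. By H\"older's inequality,
$$\sum_{\beta'}{\rm length}(\beta')^p\leq b^{p-1}\int_0^bS_k(\beta(u))\,du\leq b^p\sup S_k .$$
By the proof of Proposition \ref{cxc}, each component $W$ of $F^{-k}(V)$ is a small Jordan disc whose boundary is made of a bounded number of these lifts, and each lift bounds only one component. As $X$ is locally bi-Lipschitz to the plane, $\diam W$ is at most a constant times the length of $\partial W$. Hence $\sum_{W\in\U_k}(\diam W)^p\to0$, and Lemma \ref{upper} gives $\cdim(F_{t,H})\leq p$. The dimension does not depend on $H$, so we can let $p$ tend to $q(t)$. This concludes the proof of Theorem \ref{formula}. \qed

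\section{Trees, obstructions and Julia sets}\label{secend}

\subsection{Maps of the sphere}

In this subsection $f_t:=F_{t,H(t)}$, with $H(t):=3/\min(t,1-t)$. In (P) and (D) this is a continuous family of cxc maps of the sphere. The set $P_{f_t}$ contains the four corners, the point $v$ and the points $(0,T^k(t))$ for $k\geq1$, and it is contained in $\Omega\cup\{v\}\cup(\{0\}\times[0,1])$.

\begin{proof}[Proof of Theorem \ref{main}]
We use the setting (D), with $m$ and $n$ given by Remark \ref{choice}. By Theorem \ref{formula} and Proposition \ref{exponent}, $\cdim(f_t)=q(t)$ is continuous, strictly increasing, and takes the value $Q$.

No point of $P_{f_t}$ has height in $(-1,0)$. The horizontal circle of height $-1/2$ is therefore a non peripheral curve, homotopic to $m+1$ of its preimages, each of degree $m$. It is an obstruction. Finally $f_t$ is not conjugate to an integral Latt\`es map, since $\cdim(f_t)\geq Q_->2$.
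\end{proof}

\begin{proof}[Proof of Corollary \ref{warm}]
We keep the same family. If $t$ is rational, the union of $\{0,1\}$ and of the orbit of $t$ by $T$ is finite. Let $\Gamma$ consist of one horizontal circle over each of the intervals that this set cuts out of $[0,1]$. It is a multicurve, as there is a point of $P_{f_t}$ at each of the cutting heights. Each $\tau_i$ sends every such interval into another one, and $\delta_t$ is constant on each of them. By Remark \ref{props}(iii) for $H$ large and Proposition \ref{stretch}, the circle over an interval $J$ has, for each $i$, a preimage of degree $\delta_t(J)$ homotopic to the circle over the interval containing $\tau_i(J)$. Thus the spectral radius of $(f_t)_{\Gamma,p}$ is at least $e^{\Pi(t,p)}$, and $Q(\Gamma)\geq q(t)$. Together with Theorem \ref{HPlower}, this gives
$$Q(\Gamma)=Q(f_t)=q(t).$$
Now restrict the family to $[t_0,t_1]$, with $t_0<t_1$ rational. The two end maps have different dimensions, so they are not conjugate. The map $f_{t_1}$ has an obstruction of exponent $q(t_1)$ and $f_{t_0}$ has none. As the exponent depends only on the weighted graph, the two sets of graphs differ.
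\end{proof}

\begin{proof}[Proof of Theorem \ref{unobs}]
We use the setting (P) and take $t$ with a dense orbit under $T$. Such parameters are dense in $(0,1)$, so by Remark \ref{choice} the dimensions of these maps $f=f_t$ are dense in $(2,\infty)$. We have $E_0\subset P_f\subset E$ and $f(E)\subset E_0$. So the preimages of any curve in $X\setminus P_f$ lie in the annulus $X\setminus E$, and each of them is either trivial or homotopic to the core curve $\gamma$ of this annulus. Hence the only possible cycles in the graph of a multicurve are loops at $\gamma$.

The set $g^{-1}(\gamma)$ has at most two components, and they avoid $E_0$ and the corners. If such a component bounds a disc with at most one corner, then so do its preimages by $L$, and they are not homotopic to $\gamma$. Otherwise it bounds a disc containing $E_0$ and no other corner, so it is isotopic to $\gamma$ rel the corners. It then has $m$ preimages by $L$, each of degree $n$. There are thus at most $2m$ loops at $\gamma$, with labels at least $n$, and $Q(f)\leq1+\log(2m)/\log n<2$.
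\end{proof}

\subsection{Rational maps}

Here we use the setting (A), and we show that $F_{t,H}$ is realized by a rational map. For $\sigma>0$ large, define
$$G(z):=e^{\sigma(m-m/n)}z^m\prod_{i=1}^{n-1}\Big(1+(z/a_i)^{2m}\Big)^{(-1)^i},\qquad a_i:=e^{\sigma(2i/n-1)}.$$
This is a map of the kind used in \cite{QYY} to produce Cantor sets of circles. It has degree $mn$, is even, is positive on $\R\setminus\{0\}$, and has $0$ and $\infty$ as superattracting fixed points. Let
$$A:=\{e^{-\sigma}\leq|z|\leq e^{\sigma}\},\qquad A^+:=\{e^{-\sigma}/8\leq|z|\leq8e^{\sigma}\},\qquad B:=[e^{-\sigma},e^\sigma].$$

Write $|z|=e^{\sigma y}$ with $|y|\leq1$. When $\sigma\to\infty$ and $y$ stays away from the points $2i/n-1$, the map $G$ is $1+o(1)$ times a monomial of degree $\pm m$. There, $\sigma^{-1}\log|G|$ converges to a function of $y$ with $n$ affine laps going between $-m/n$ and $m/n$, the first one being increasing. As $m/n>1$, for $\sigma$ large each lap provides an essential annulus $A_i$ in the interior of $A$ which covers $A^+$ with degree $m$, and on which $|zG'/G|\geq m-1$. By counting degrees, $G^{-1}(A^+)=A_1\cup\dots\cup A_n$. We fix such a $\sigma$, and for $b/4\in B$ we set
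$$g_b(u):=u+u^2/b,\qquad R_b:=g_b\circ G.$$

\begin{lemma}\label{semi}
The map $R_b$ is semihyperbolic, its Julia set is $\bigcap_kR_b^{-k}(A)$, and $R_b:R_b^{-1}(A)\to A$ is shrinking.
\end{lemma}

\begin{proof}
The map $G$ sends the closure of each complementary disc of $A$ into the corresponding complementary disc of $A^+$, and $g_b$ sends the latter back into the former. So the complement of $A$ is in the basins of $0$ and $\infty$. It contains all the critical values of $R_b$ except $-b/4$. The critical points over $-b/4$ satisfy $G(z)=-b/2$, so they are not real. Their images have real orbits, so they are not recurrent.

On $B\cap R_b^{-1}(B)$ we have $|zR_b'/R_b|\geq m-1$. An attracting or parabolic cycle other than $0$ and $\infty$ would attract the orbit of $-b/4$ and would lie in $B$, which is impossible. So $R_b$ is semihyperbolic. It has no rotation domain by Ma\~n\'e's theorem \cite{Ma}, so its Fatou set is the union of the two basins.

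For a semihyperbolic map, the pull-backs of small discs centered on the Julia set shrink at a uniform exponential rate \cite{CJY,PRS}. As the sets $R_b^{-k}(A)$ decrease to the Julia set, the pull-backs of a fixed order of any small connected subset of $A$ lie in such discs. This gives the last assertion.
\end{proof}

\begin{proposition}\label{real}
For every $t\in(0,1)$ there exists $b$ such that $F_{t,H}:U\to X$ is topologically conjugate to $R_b:R_b^{-1}(A)\to A$.
\end{proposition}

\begin{proof}
The set $B\cap R_b^{-1}(B)$ consists of $n$ disjoint intervals interior to $B$. They are mapped onto $B$ with the same orientations as the laps of $T$, and with uniform expansion in the coordinate $\log z$. So there is an increasing homeomorphism $h_b:[0,1]\to B$ with $R_b\circ h_b=h_b\circ T$. We obtain it by taking $\log h_b$ affine outside of the laps and pulling back, and it then depends continuously on $b$. When $b/4$ runs over $B$, the point $h_b^{-1}(b/4)$ goes from $0$ to $1$. Hence we can choose $b$ such that $h_b(t)=b/4$. Define
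$$\phi_0:X\to A,\qquad\phi_0(x,y):=h_b(y)e^{-i\pi x}.$$
It sends $E$ onto $A\cap\R$ and $v$ to $-b/4$.

The map $g$ over $X$ and the map $g_b$ over $A$ are double covers with a single critical value, and with trivial monodromy along the lower (respectively inner) boundary circle. So there is a homeomorphism $\chi$ between their domains with $g_b\circ\chi=\phi_0\circ g$. Up to the deck involution, $\chi(E_0)$ is in the positive axis. The boundary of the disc removed from the domain of $g$ then goes to the boundary of the hole of $g_b^{-1}(A)$ containing $-b$, and this hole does not meet the positive axis. We extend $\chi$ over this disc. Then $\chi(X)$ is an essential annulus in $A^+$ which meets the positive axis exactly along $\chi(E_0)$.

The restriction of $L$ over the $i$-th lap and the restriction of $G$ to $A_i$ are cyclic covers of degree $m$. So over this lap $\chi$ lifts to an embedding $\phi_1$ with values in $A_i$, such that $G\circ\phi_1=\chi\circ L$, and we choose the lift that sends $E_0$ into the positive axis. Then $\phi_1(U)=R_b^{-1}(A)$ and $R_b\circ\phi_1=\phi_0\circ F$. Over the laps we have $\phi_1=\phi_0$ on $E_0$, because $R_b\circ h_b=h_b\circ T$. The same holds on $E_1$, because $\phi_1$ conjugates the deck transformations of order two, which are $x\mapsto x+1$ and $z\mapsto-z$.

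The part of $X$ outside of the laps is cut by $E$ into rectangles, over which we extend $\phi_1$ to an orientation preserving homeomorphism $X\to A$ equal to $\phi_0$ on $E\cup\partial X$. The complement of $E\cup\partial X$ consists of two discs, so $\phi_0$ and $\phi_1$ are isotopic rel $E\cup\partial X$ by the Alexander trick. Lemma \ref{pullback} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{julia}]
For $Q=1$ take $z^2$, and for $Q=2$ a Latt\`es map. For $1<Q<2$, take $m$, $n$ and $t$ as in Remark \ref{choice} and $b$ as in Proposition \ref{real}. On the Julia set of a semihyperbolic map, the spherical metric belongs to the gauge \cite[\S2.8 and \S4.2]{HP1}. Hence the conformal dimension of the Julia set of $R_b$ is $\cdim(F_{t,H})=q(t)=Q$.
\end{proof}

\appendix
\section{Two general lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{pullback}]
Let $(\phi_s)_{0\leq s\leq1}$ be the isotopy. It is constant on the critical values, so it lifts to an isotopy $(\phi_{1+s})_{0\leq s\leq1}$ on $U$, starting at $\phi_1$, with $f'\circ\phi_{1+s}=\phi_s\circ f$. This lift is constant on $f^{-1}(E\cup\partial X)$, which contains $E\cap U$ and $\partial U$. We extend it by $\phi_1$ outside of $U$. It is again an isotopy rel $E\cup\partial X$, and we iterate.

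For $z\in X$, the path $s\mapsto\phi_{k+s}(z)$ is either constant or a lift by $f'^k$ of a path $s\mapsto\phi_s(z')$. The latter can be cut into a bounded number of small pieces. As $f'$ is shrinking, the uniform distance between $\phi_k$ and $\phi_{k+1}$ decreases exponentially. The same argument applies to the paths $s\mapsto\phi_{k+s}^{-1}(z)$ and to $f$. So the $\phi_k$ and their inverses converge uniformly, and the limit is a conjugacy.
\end{proof}

According to \cite[Theorem 1.3]{Ca}, the conformal dimension of a compact, doubling and uniformly perfect metric space is the critical exponent for the combinatorial modulus of the chains crossing an annulus. We need the following consequence. A $\kappa$-chain is a finite sequence of distinct points, each within distance $\kappa$ of the next.

\begin{known}[\cite{Ca}]\label{carrasco}
Let $Z$ be a compact, doubling and uniformly perfect metric space, and let $p\geq1$. Suppose that for all $\lambda\geq1$ and $\varepsilon>0$, the following holds for every small enough $\eta>0$. For every $x\in Z$, every $0<r\leq\diam Z$ and every $\eta r$-separated set $\mathcal N\subset B(x,3r)$, there exists $\rho:\mathcal N\to[0,\infty)$ such that $\sum\rho^p\leq\varepsilon$, and such that the sum of $\rho$ along any $\lambda\eta r$-chain in $\mathcal N$ of diameter at least $r/2$ is at least $1$. Then the conformal dimension of $Z$ is at most $p$.
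\end{known}

\begin{proof}[Proof of Lemma \ref{upper}]
We apply Theorem \ref{carrasco} to the visual metric of Section \ref{gauges}, and we write $\diam'$ for diameters in the metric of the statement. Choose $i\geq0$ with $\Lambda^{-i}$ comparable to $r$. Let $k$ be the largest integer with $\Lambda^{-i-k}/C\geq2\lambda\eta r$. It tends to infinity as $\eta\to0$, uniformly in $r$. For $z\in\mathcal N$, choose $W(z)\in\U_{i+k}$ containing $B(z,2\lambda\eta r)$.

Fix $j$, independent of $r$, such that $C\Lambda^{-i-j}<r/2$. Let $c>0$ be such that every set that meets $Z$ and has $\diam'<c$ lies in an element of $\U_j$. Define
$$\rho(z):=c^{-1}\diam' f^i(W(z)).$$
Along a chain of diameter at least $r/2$, the union of the $W(z)$ is connected and lies in no element of $\U_{i+j}$. So its image by $f^i$ lies in no element of $\U_j$, and has $\diam'\geq c$. Hence the sum of $\rho$ along the chain is at least $1$.

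It remains to check that a given $V\in\U_k$ is equal to $f^i(W(z))$ for a bounded number of $z\in\mathcal N$. By the doubling property, the number of points of $\mathcal N$ in an element of $\U_{i+k}$ is bounded in terms of $\lambda$. Fix $z_0\in V\cap Z$. The distinct sets $W(z)$ over $V$ are disjoint, and for $\eta$ small each of them contains a point of $f^{-i}(z_0)\cap B(x,4r)$. The number of such points is bounded, since $B(x,4r)$ is covered by a bounded number of elements of $\U_i$, on which $f^i$ has bounded degree. Thus $\sum\rho^p\leq C(\lambda)\sum_{V\in\U_k}(\diam'V)^p$, which tends to $0$ with $\eta$.
\end{proof}

\end{document}
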